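\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

\title{\sc Sharp thresholds and exact asymptotics for the singular
Lane-Emden-Fowler equation with a convection term of arbitrary power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of $-\Delta u=g(u)+\la|\nabla u|^p+\mu f(x,u)$
that vanish on the boundary of a smooth bounded domain. Here $g$ is
nonincreasing and singular at the origin, and $p>0$ is arbitrary. For
$1<p\le2$ and $f\equiv1$ we find the bifurcation point, together with the exact
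rate and profile of the blow-up, under no growth condition on $g$. For $p>2$ we
prove that solutions exist for some $\la>0$ and $\mu\ge0$ if and only if
$g(s)=O(s^{-p/(p-2)})$ as $s\searrow0$, and we compute the optimal constant in
the borderline case. In this range the extremal parameter is attained, and we
describe the boundary behaviour of the extremal solution. For $p=1$ and
sublinear $f$, solutions exist for every $\la\ge0$.

\smallskip
\noindent{\bf Key words}: singular elliptic equation, convection term, ergodic
constant, blow-up rate, extremal solution.

\noindent{\bf 2020 Mathematics Subject Classification}: 35J75, 35J62, 35B32,
35B40, 35B44.
\end{abstract}

\section{Introduction and the main results}

A bifurcation problem raises two basic questions: at which value of the
parameter do the solutions cease to exist, and what happens to them there? For
elliptic equations with a singular source, which occur in models of
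non-Newtonian fluids and of catalysis, the answers depend strongly on the
presence of convection. In this paper we examine both questions for all powers
of the gradient.

Let $\Om\subset\RR^N$ $(N\ge2)$ be a bounded domain of class $C^\infty$. We
consider the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=g(u)+\la|\nabla u|^p+\mu f(x,u)&\text{in }\Om,\\
u>0&\text{in }\Om,\\
u=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
with $p>0$ and $\la,\mu\ge0$. Solutions are understood to belong to
$C^2(\Om)\cap C(\ov\Om)$.

Our standing hypotheses are those of Ghergu and R\u adulescu \cite{gr}. The
functions $f:\ov\Om\times[0,\infty)\to[0,\infty)$ and
$g:(0,\infty)\to(0,\infty)$ are locally H\"older continuous, $f(x,s)$ is
nondecreasing in $s$ and positive for $s>0$, and $g$ is nonincreasing with
$g(0+)=+\infty$. We put
$$a=\lim_{s\to\infty}g(s).$$
Occasionally we use the following conditions, labelled as in \cite{gr}:

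\smallskip
$(f3)$ \ $s\mapsto f(x,s)/s$ is nonincreasing on $(0,\infty)$ for each
$x\in\ov\Om$;

$(f4)$ \ $f(x,s)/s\to0$ as $s\to\infty$, uniformly in $x\in\ov\Om$.

\smallskip\noindent
We write $d$ for the signed distance to $\partial\Om$, positive in $\Om$, and
$(\la_1,\varphi_1)$ for the first Dirichlet eigenpair of $-\Delta$, with
$\varphi_1>0$ and $\max\varphi_1=1$.

The case $\la=\mu=0$ goes back to Crandall, Rabinowitz and Tartar \cite{crt}.
The convection term was studied by Zhang and Yu \cite{zy} for
$g(s)=s^{-\alpha}$, and in \cite{grc,gr} for general $g$. The most precise
result of \cite{gr}, Theorem 1.4 there, concerns $p=2$ and $f\equiv1$. It states
that \eqref{P} is solvable if and only if $\la(a+\mu)<\la_1$. If, in addition,
$\mu>0$, $g$ is decreasing and $g(s)=O(s^{-\alpha})$ at the origin for some
$\alpha<1$, then the solutions tend to infinity as $\la$ approaches the
threshold. No rate is given, and the proof depends on the substitution
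$v=e^{\la u}-1$. For $1<p<2$ the threshold is not identified in \cite{gr}. For
$p>2$ a remark in that paper gives existence for small $\la$ under the condition
$\int_0^1g<\infty$. Later work includes singular weights \cite{dgr} and the
boundary behaviour of a fixed solution \cite{gp,lz}.

More is known when the singular term is absent. For $1<p\le2$ and a smooth
bounded domain $D$, Lasry and Lions \cite{ll} proved that there is exactly one
number $\sigma=\sigma(D)$, the {\it ergodic constant}, for which
\begin{equation}\label{erg}
-\Delta w=|\nabla w|^p+\sigma\quad\text{in }D,\qquad
w(x)\to-\infty\quad\text{as }x\to\partial D
\end{equation}
has a solution $w\in C^2(D)$, and that $w$ is unique up to an additive constant.
Porretta \cite{por} and Barles, Porretta and Tabet Tchamba \cite{bpt} showed that
this constant governs the solvability of the Dirichlet problem with a bounded
source. We fix $x_0\in\Om$ and, for small $\delta\ge0$, we set
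$$\Om^\delta=\{d>-\delta\},\qquad \sigma_\delta=\sigma(\Om^\delta).$$
We denote by $w_\delta$ the solution of \eqref{erg} in $\Om^\delta$ with
$w_\delta(x_0)=0$. If $p=2$, then $\sigma_0=\la_1$ and $w_0-\ln\varphi_1$ is
constant.

Our first result carries the criterion of \cite{bpt,por} over to \eqref{P}. The
strength of the singularity plays no role in it.

\begin{theorem}\label{th1}
Assume $1<p\le2$.\\
{\rm(i)} If $\la a^{p-1}\ge\sigma_0^{p-1}$, then \eqref{P} has no solution for
any $\mu\ge0$.\\
{\rm(ii)} If $\la>0$ and $\la a^{p-1}<\sigma_0^{p-1}$, then there is
$\mu^*\in(0,\infty)$ such that \eqref{P} is solvable for $0\le\mu<\mu^*$ and is
not solvable for $\mu>\mu^*$.\\
{\rm(iii)} If $f\equiv1$, then \eqref{P} is solvable if and only if
$$\la(a+\mu)^{p-1}<\sigma_0^{p-1}.$$
The solution $u_\la$ is unique and is nondecreasing in $\la$.
\end{theorem}

Part (i) corrects \cite[Theorem 1.1(ii)]{gr}, where existence for $\la=1$,
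$1<p<2$ and small $\mu$ is asserted for every $a$. The condition $a<\sigma_0$ has
to be added. (The inequality $s^p\le C^{p/2}s^2+C^{p/2-1}$ used there fails for
small $C$.)

The next theorem is our main result for $p\le2$. It gives the exact size and
shape of $u_\la$ near the bifurcation point, for every $g$. Throughout the paper
we write $\nu=\la^{1/(p-1)}$ when $p>1$. For $1<p<2$ we also set
$$\beta=\frac{2-p}{p-1},\qquad \omega(t)=\frac{((p-1)t)^{-\beta}}{2-p}\quad(t>0).$$

\begin{theorem}\label{th2}
Assume $1<p\le2$, $f\equiv1$ and $a+\mu>0$, and let
$\la^*=(\sigma_0/(a+\mu))^{p-1}$.\\
{\rm(i)} Let $p<2$. Then the limit
$\kappa=\lim_{\delta\searrow0}(\sigma_0-\sigma_\delta)/\delta$ exists in
$(0,\infty)$. For $0<\la<\la^*$, let $(M_\la,\delta_\la)$ be the unique pair of
positive numbers satisfying
\begin{equation}\label{law}
\nu M=\omega(\delta),\qquad \nu\,(g(M)+\mu)+\kappa\delta=\sigma_0 .
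\end{equation}
Then, as $\la\nearrow\la^*$, we have $\delta_\la\to0$, $M_\la\to\infty$ and
\begin{equation}\label{prof}
\frac{u_\la}{M_\la}=1-\Big(1+\frac d{\delta_\la}\Big)^{-\beta}+o(1)
\quad\text{uniformly in }\Om.
\end{equation}
In particular, $\|u_\la\|_\infty/M_\la\to1$.\\
{\rm(ii)} Let $p=2$. For $0<\la<\la^*$, let $M_\la$ be the unique real root of
\begin{equation}\label{law2}
\la\,(\widehat g(M)+\mu)+e^{-\la M}=\la_1,\quad\text{where}\quad
\widehat g(M)=3\la\int_0^\infty g(\max\{M-t,1\})\,e^{-3\la t}\,dt.
\end{equation}
Then, as $\la\nearrow\la^*$, we have $M_\la\to\infty$ and
$$u_\la=\frac1\la\ln\big(1+e^{\la M_\la}\varphi_1\big)+O(1)
\quad\text{uniformly in }\Om.$$
In particular, $\|u_\la\|_\infty=M_\la+O(1)$.\\
{\rm(iii)} In both cases, as $\la\nearrow\la^*$, $u_\la\to\infty$ locally
uniformly in $\Om$ and
$$u_\la-u_\la(x_0)\to\frac{a+\mu}{\sigma_0}\,w_0\quad\text{in }C^1_{\rm loc}(\Om).$$
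\end{theorem}

For example, if $g(s)=a+s^{-\alpha}$ with any $\alpha>0$, then
$$\|u_\la\|_\infty\sim C\,(\la^*-\la)^{-\max\left\{\frac1\alpha,\frac{2-p}{p-1}\right\}},$$
where $C$ can be read off from \eqref{law} or \eqref{law2}. In a ball of radius
$R$, scaling gives $\kappa=p\sigma_0/((p-1)R)$.

When $p>2$, it is the behaviour of $g$ at the origin that decides whether any
convection is admissible. In this range we put
$$m=\frac p{p-2},\qquad \gamma=\frac{p-2}{p-1},\qquad
\Lambda_p=\frac{2}{(p-2)\,p^{p/2}}.$$

\begin{theorem}\label{th3}
Assume $p>2$.\\
{\rm(i)} Problem \eqref{P} is solvable for some $\la>0$ and $\mu\ge0$ if and only
if
\begin{equation}\label{G}
\limsup_{s\searrow0}s^mg(s)<\infty.
\end{equation}
{\rm(ii)} If \eqref{G} holds, then there is $\bar\mu\in(0,\infty]$ with the
following property. For each $\mu\in[0,\bar\mu)$ there is $\la^*\in(0,\infty)$
such that \eqref{P} is solvable if and only if $0\le\la\le\la^*$. Under $(f4)$
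one can take $\bar\mu=\infty$.\\
{\rm(iii)} If the limit
\begin{equation}\label{ell}
\ell=\lim_{s\searrow0}s^mg(s)\in[0,\infty)
\end{equation}
exists, then $\la^*\ell^{(p-2)/2}\le\Lambda_p$. This constant is optimal: if
$g(s)=s^{-m}$ and $\partial\Om$ has nonnegative mean curvature, then
$\la^*=\Lambda_p$ for all sufficiently small $\mu\ge0$.
\end{theorem}

Thus $g(s)=s^{-\alpha}$ is admissible exactly when $\alpha\le p/(p-2)$, whereas
\cite{gr} requires $\alpha<1$. The fact that $\la^*$ is independent of small
$\mu$ in (iii) resembles the phenomenon found by Brezis and Marcus \cite{bm} for
Hardy's inequality.

For $p>2$ the solutions stay bounded as $\la\nearrow\la^*$, and the end of the
branch is detected at the boundary. Under \eqref{ell}, define for $\la>0$
$$\Theta_\la(A)=\ell A^{-m-1}+\la\gamma^pA^{p-1}-\gamma(1-\gamma),\qquad A>0.$$
This function is strictly convex, and elementary calculus gives
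\begin{equation}\label{min}
\inf_{A>0}\Theta_\la(A)=\gamma(1-\gamma)
\Big[\big(\la\ell^{(p-2)/2}/\Lambda_p\big)^{2/p}-1\Big].
\end{equation}
If $\la\ell^{(p-2)/2}\le\Lambda_p$, we denote by $A_-(\la)\le A_+(\la)$ the
endpoints of the interval $\{\Theta_\la\le0\}$. For $\ell=0$ they are $A_-=0$ and
$A_+=\gamma^{-1}((p-1)\la)^{-1/(p-1)}$.

\begin{theorem}\label{th4}
Assume $p>2$, $f\equiv1$, $\mu\ge0$ and \eqref{G}.\\
{\rm(i)} For $0\le\la\le\la^*$ the solution $u_\la$ is unique, and
$u_\la\nearrow u_{\la^*}$ uniformly in $\Om$ as $\la\nearrow\la^*$. The extremal
solution $u_{\la^*}$ belongs to $C^{0,\gamma}(\ov\Om)$, but not to
$C^{0,\theta}(\ov\Om)$ for any $\theta>\gamma$.\\
{\rm(ii)} If \eqref{ell} holds, then
$$\lim_{d\to0}\frac{u_\la}{d^\gamma}=A_-(\la)<A_+(\la)\quad\text{for }0<\la<\la^*,
\qquad \limsup_{d\to0}\frac{u_{\la^*}}{d^\gamma}=A_+(\la^*).$$
\end{theorem}

Part (ii) does not cover functions $g$ for which $s^mg(s)$ oscillates at the
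origin. We leave as an {\bf open problem} the corresponding description of
$u_{\la^*}$ in that case.

It remains to consider $p\le1$. It was asked in \cite{gr} whether the set of
admissible $\la$ is bounded when $p=\mu=1$ and $(f3)$, $(f4)$ hold. Dupaigne,
Ghergu and R\u adulescu \cite{dgr} showed that it is unbounded when $\Om$ is a
ball. A short argument gives the same answer in every domain, together with
uniqueness.

\begin{theorem}\label{th5}
Assume $0<p\le1$ and $\la,\mu\ge0$. Problem \eqref{P} has at least one solution
if $(f4)$ holds, and at most one if $(f3)$ holds.
\end{theorem}

In place of the exponential substitution we use, for $1<p<2$, comparison with
the functions $w_\delta$. The main step is then to differentiate the ergodic
constant with respect to the domain. For $p>2$ we combine the H\"older estimate
of \cite{clp} with a rescaling at the boundary. Section 2 collects the tools,
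and Sections 3--7 contain the proofs of the five theorems.

\section{Auxiliary results}

We set
$$H_\la v=-\Delta v-\la|\nabla v|^p,\qquad H=H_1.$$
If $p>1$, $\la>0$ and $u$ solves \eqref{P}, then
\begin{equation}\label{U}
H(\nu u)=\nu\,\big(g(u)+\mu f(x,u)\big).
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line.
We fix $\rho_0>0$ such that $d$ is smooth on $\{|d|\le\rho_0\}$. Comparison with
a paraboloid shows that
\begin{equation}\label{par}
v\ge0,\quad -\Delta v\ge k\ge0\ \text{ in }B_r(x)\quad\Longrightarrow\quad
v(x)\ge\frac{kr^2}{2N}.
\end{equation}

\begin{lem}\label{comp}
Let $p\ge1$, let $D$ be a domain and let $v_1,v_2\in C^2(D)$ satisfy
$H_\la v_1\le H_\la v_2$ wherever $v_1>v_2$. If $v_1-v_2$ attains a positive
maximum in $D$, then it is constant.
\end{lem}

\begin{proof}
On the set where $z=v_1-v_2$ is positive we have $-\Delta z-b\cdot\nabla z\le0$,
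with $b$ locally bounded. By the strong maximum principle, the set of maximum
points of $z$ is open and closed in $D$.
\end{proof}

In particular, if $p\ge1$ and $f\equiv1$, then \eqref{P} has at most one
solution, and this solution is nondecreasing in $\la$.

Next we need a known type of gradient bound, in a form that involves only the
size of the right-hand side. We deduce it, by the rescaling method of
\cite{pqs}, from the Liouville theorem of Lions \cite{lions}: for $p>1$, every
classical solution of $HV=0$ in $\RR^N$ is constant.

\begin{lem}\label{grad}
Let $p>1$. If $v\in C^2(B_r(x))$ and $|Hv|\le K$, then
$$|\nabla v(x)|\le C(N,p)\big(r^{-1/(p-1)}+K^{1/p}\big).$$
\end{lem}

\begin{proof}
Replacing $v$ by $\rho^{(2-p)/(p-1)}v(x+\rho\,\cdot)$ multiplies $Hv$ by
$\rho^{p/(p-1)}$. So it suffices to bound $|\nabla v(0)|$ when
$v\in C^2(\ov B_1)$ and $|Hv|\le1$. Suppose that $|\nabla v_n(0)|\to\infty$ along
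a sequence of such functions. Let $x_n$ be a maximum point of
$(1-|x|)|\nabla v_n(x)|^{p-1}$, let $2R_n$ be the maximum, and put
$\rho_n=|\nabla v_n(x_n)|^{1-p}$. Then $R_n\to\infty$ and $\rho_n\to0$. On
$B_{R_n}$ the functions
$$V_n(y)=\rho_n^{(2-p)/(p-1)}\big(v_n(x_n+\rho_ny)-v_n(x_n)\big)$$
satisfy $|\nabla V_n|^{p-1}\le2$, $|\nabla V_n(0)|=1$ and $HV_n\to0$ uniformly.
By interior $W^{2,q}$ estimates \cite{gt}, a subsequence converges in
$C^1_{\rm loc}$ to a nonconstant classical solution of $HV=0$ in $\RR^N$. This is
impossible.
\end{proof}

We shall refer to the following consequence as {\it compactness}. Suppose that
$v_n$ and $H_{\la_n}v_n$ are locally bounded, uniformly in $n$, and that
$\la_n\to\la>0$ or $\la_n\equiv0$. Then $(v_n)$ is bounded in $W^{2,q}_{\rm loc}$
for all $q<\infty$, hence relatively compact in $C^1_{\rm loc}$. For $p\le1$ or
$\la_n\equiv0$ this follows from the linear estimates alone. The limits obtained
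below are of class $C^2$ by Schauder theory.

By a {\it super-solution} of \eqref{P} we mean a bounded, locally Lipschitz
function $\ov u:\Om\to(0,\infty)$, of class $C^2$ in some strip $\{0<d<\rho\}$,
such that
$$H_\la\phi(x)\ge g(\ov u(x))+\mu f(x,\ov u(x))$$
whenever a $C^2$ function $\phi$ touches $\ov u$ from below at $x\in\Om$. The
next lemma does not use the hypothesis $g(0+)=+\infty$.

\begin{lem}\label{super}
Let $\ov u$ be a super-solution of \eqref{P}. Then \eqref{P} has a solution
$u\le\ov u$ in each of the following cases:\\
{\rm(i)} $p>0$ and $\ov u(x)\to0$ as $x\to\partial\Om$;\\
{\rm(ii)} $0<p\le2$ and $\inf_\Om\ov u>0$.
\end{lem}

\begin{proof}
(i) For small $r>0$, the domain $D=\{d>r\}$ is smooth and $\ov u$ is $C^2$ near
$\partial D$. Let $\un u\in C^1(\ov D)$ be the harmonic function equal to $\ov u$
on $\partial D$. Put $s_0=\min_{\ov D}\ov u>0$,
$\tau(x,s)=\min\{\max\{s,s_0\},\ov u(x)\}$ and
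$$F(x,s)=e^{-(s-\ov u(x))^+}\big[g(\tau(x,s))+\mu f(x,\tau(x,s))\big].$$
Then $0<F\le K$ on $\ov D\times\RR$ for some $K$. For each $n$, Schauder's fixed
point theorem gives a solution $v\in C^1(\ov D)\cap C^2(D)$ of
$$-\Delta v=F(x,v)+\la\min\{|\nabla v|^p,n\}\ \text{ in }D,\qquad
v=\ov u\ \text{ on }\partial D.$$
Clearly $v\ge\un u\ge s_0$. At a positive maximum of $v-\ov u$ we would have
$$g(\ov u)+\mu f(x,\ov u)\le H_\la v\le F(x,v)<g(\ov u)+\mu f(x,\ov u).$$
Hence $\un u\le v\le\ov u$. If $L$ is a Lipschitz constant for $\un u$ and
$\ov u$ on $\ov D$, it follows that $|v(x)-v(y)|\le L|x-y|$ whenever $x$ or $y$
lies on $\partial D$.

We remove the truncation by doubling the variables, as in \cite{il}. Let
$R={\rm diam}\,\Om$ and $\chi(t)=(L+KR)t-Kt^2$, so that $\chi(t)\ge Lt$ on
$[0,R]$. Suppose that $v(x)-v(y)-\chi(|x-y|)$ has a positive maximum on
$\ov D\times\ov D$. It is attained at distinct points $x,y\in D$, and
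$\nabla v(x)=\nabla v(y)$. Take second derivatives in the direction $(e,-e)$,
where $e=(x-y)/|x-y|$, and in the directions $(e_i,e_i)$, where $(e_i)$ is an
orthonormal basis of $e^\perp$. Adding them gives
$\Delta v(x)-\Delta v(y)\le-8K$. But the equation gives
$\Delta v(x)-\Delta v(y)\ge-K$. This contradiction shows that
$|\nabla v|\le L+KR$.

Thus, for large $n$, $v$ solves the equation of \eqref{P} in $D$. By \eqref{par},
$$g(\sup\ov u)\,\frac{(d-r)^2}{2N}\le v\le\ov u\quad\text{in }D.$$
Letting $r\to0$, we obtain a solution of \eqref{P} by compactness.

(ii) Let $S=1+\sup\ov u$ and
$B=\max_{|d|\le\rho_0}|\Delta d|+\la+\mu\max_{\ov\Om}f(\cdot,S)$. Fix
$R>\max\{1,S/\rho_0\}$ and put
$$Q(s)=e^{B(S-s)}\Big(R^2+2\int_s^Sg\Big)^{1/2},\qquad0<s\le S.$$
Let $h:[0,\rho]\to[0,S]$ be the inverse of $s\mapsto\int_0^s1/Q$. Then
$\rho<\rho_0$, $h'=Q(h)\ge1$ and $-h''\ge g(h)+B(h')^2$ on $(0,\rho]$. Since
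$p\le2$, this gives $H_\la h(d)\ge g(h(d))+\mu f(x,h(d))$ in $\{0<d<\rho\}$.

Consider the function equal to $\min\{h(d),\ov u\}$ in this strip and to $\ov u$
elsewhere. It coincides with $\ov u$ near $\{d=\rho\}$ and with $h(d)$ near
$\partial\Om$. So it is a super-solution to which (i) applies.
\end{proof}

By Lemma \ref{super}(i), if \eqref{P} is solvable for $(\la,\mu)$, then it is
solvable for every pair in $[0,\la]\times[0,\mu]$. We shall use this without
further mention. We end the section with two results from the literature.

\begin{lem}[see {\cite[Propositions 2.1 and 2.2]{bpt}}]\label{lerg}
Let $1<p\le2$ and let $D$ be a smooth bounded domain. If
$\phi\in C^2(D)\cap C(\ov D)$ satisfies $H\phi\ge k$ for a constant $k$, then
$k<\sigma(D)$. In particular, $\sigma(D)>0$, and $\sigma(D')<\sigma(D)$ whenever
$\ov D\subset D'$. Moreover, $\sigma_\delta\nearrow\sigma_0$ as
$\delta\searrow0$.
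\end{lem}

\begin{lem}[see {\cite[Theorem 1.1]{clp}}]\label{hold}
Let $p>2$. There is $C=C(p,\Om)$ such that every $v\in C^2(\Om)\cap C(\ov\Om)$
with $Hv\ge0$ satisfies $|v(x)-v(y)|\le C|x-y|^\gamma$ for all $x,y\in\ov\Om$.
\end{lem}

Both references are written for the operator $-\Delta+|\nabla\cdot|^p$, and we
have changed the sign of the unknown.

\section{Proof of Theorem \ref{th1}}

Suppose that \eqref{P} has a solution with $\la>0$. By \eqref{U} and Lemma
\ref{lerg},
\begin{equation}\label{nec}
\nu\inf_{x\in\ov\Om,\ s>0}\big(g(s)+\mu f(x,s)\big)<\sigma_0.
\end{equation}
This proves (i) and the necessity in (iii). For any $s_0>0$, the infimum in
\eqref{nec} is at least $\min\{g(s_0),\mu\min_{\ov\Om}f(\cdot,s_0)\}$. Hence it
tends to infinity with $\mu$, and the set of admissible $\mu$ is bounded.

Conversely, for $\la,s>0$ and small $\delta>0$, put
$$\ov u=s+\nu^{-1}\big(w_\delta-\min_{\ov\Om}w_\delta\big)\in C^2(\ov\Om).$$
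Then $\ov u\ge s$ and $H_\la\ov u=\sigma_\delta/\nu$. If $\nu a<\sigma_0$, choose
$s$ large and $\delta$ small so that $\nu g(s)<\sigma_\delta$. Then $\ov u$ is a
super-solution for small $\mu$, and Lemma \ref{super}(ii) gives a solution. This
proves (ii).

If $f\equiv1$ and $\nu(a+\mu)<\sigma_0$, we argue in the same way with
$\nu(g(s)+\mu)<\sigma_\delta$. The case $\la=0$ follows from that of small
$\la>0$. Uniqueness and monotonicity were noted after Lemma \ref{comp}.\qed

\section{Proof of Theorem \ref{th2}}

We begin with two lemmas, in which $1<p<2$. Note that
$$-\omega'(t)=((p-1)t)^{-\beta-1},\qquad\omega''=|\omega'|^p,\qquad
p(\beta+1)=\beta+2=\frac p{p-1}.$$
For a fixed domain, the estimates of the first lemma are due to Lasry and Lions
\cite{ll} and to Porretta and V\'eron \cite{pv}; see also \cite{bpt}. We need them
uniformly in $\delta$, so we include a proof, based on the barriers of \cite{ll}.

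\begin{lem}\label{lw}
Let $\delta_0>0$ be small and write $t=d(x)+\delta$. Uniformly for
$0\le\delta\le\delta_0$ and $x\in\Om^\delta$, we have:

{\rm(a)} $|\nabla w_\delta|\le Ct^{-\beta-1}$ and
$|D^2w_\delta|\le Ct^{-\beta-2}$;

{\rm(b)} $|w_\delta+\omega(t)|\le\eta\,\omega(t)+C_\eta$ for every
$\eta\in(0,1)$;

{\rm(c)} $\nabla w_\delta=((p-1)t)^{-\beta-1}(\nabla d+o(1))$ as $t\to0$.

\noindent Moreover, $w_\delta\to w_0$ in $C^2_{\rm loc}(\Om)$ as $\delta\to0$.
\end{lem}

\begin{proof}
We have $0<\sigma_\delta\le\sigma_0$ and $B_t(x)\subset\Om^\delta$. So the first
bound in (a) follows from Lemma \ref{grad}. The second follows from $W^{2,q}$ and
Schauder estimates for $t^\beta(w_\delta(x+t\,\cdot)-w_\delta(x))$ on $B_{1/2}$.
Integrating the gradient bound from $x_0$, we get $|w_\delta|\le C_\rho$ on
$\{t\ge\rho\}$ for each small $\rho>0$.

For $k>0$, near $\partial\Om^\delta$ we have
$$H\big(-k\omega(t\pm\ep)\big)=(k-k^p)\,\omega''(t\pm\ep)+k\,\omega'(t\pm\ep)\Delta d.$$
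Hence there is $\rho=\rho(\eta)>0$ such that, for $0<\ep<\rho$,
$$H\big(-(1-\eta)\omega(t+\ep)\big)>\sigma_0\ \text{ in }\{0<t<\rho\},\qquad
H\big(-(1+\eta)\omega(t-\ep)\big)<0\ \text{ in }\{\ep<t<\rho\}.$$
The function $w_\delta+(1-\eta)\omega(t+\ep)$ therefore has no local maximum in
the first strip, and it tends to $-\infty$ as $t\to0$. Likewise
$w_\delta+(1+\eta)\omega(t-\ep)$ has no local minimum in the second strip, and it
tends to $+\infty$ as $t\to\ep$. So these functions are bounded from above and
from below, respectively, by their values on $\{t=\rho\}$. Letting $\ep\to0$
gives (b).

Put $z=w_\delta+\omega(t)$. On $B_{t/2}(x)$ we have $z=o(t^{-\beta})$ and
$|D^2z|\le Ct^{-\beta-2}$ as $t\to0$. By interpolation,
$\nabla z(x)=o(t^{-\beta-1})$, which is (c).

Finally, $(w_\delta)$ is relatively compact in $C^2_{\rm loc}(\Om)$ by Schauder
estimates. By (b), any limit as $\delta\to0$ solves \eqref{erg} in $\Om$. It
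vanishes at $x_0$, so it equals $w_0$.
\end{proof}

We now differentiate the ergodic constant. Compositions of $w_0$ with a shift in
the normal direction were used as parabolic barriers in \cite{bpt}. For $p>2$,
the dependence of ergodic constants on dilations of the domain is studied in
\cite{bkt}.

\begin{lem}\label{lder}
The quotient $\kappa_\delta=(\sigma_0-\sigma_\delta)/\delta$ has a limit
$\kappa\in(0,\infty)$ as $\delta\searrow0$.
\end{lem}

\begin{proof}
Take $X\in C_c^\infty(\RR^N;\RR^N)$ with $X=-\nabla d$ on $\{|d|\le\rho_0/2\}$,
and set $T_\delta x=x+\delta X(x)$. For small $\delta$, $T_\delta$ maps $\Om$ into
$\Om^\delta$. In the strip $\{0<d<\rho_0/2\}$ we have
$d(T_\delta x)+\delta=d(x)$ and $\nabla d(T_\delta x)=\nabla d(x)$.

Let $W_\delta=w_\delta\circ T_\delta$ and $J=I+\delta DX$. The chain rule gives
$$HW_\delta=\sigma_0+\delta(E_\delta-\kappa_\delta)\quad\text{in }\Om,$$
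where
$$E_\delta=-{\rm tr}\Big(\frac{JJ^T-I}{\delta}D^2w_\delta\Big)
-\Delta X\cdot\nabla w_\delta
-\frac{|J^T\nabla w_\delta|^p-|\nabla w_\delta|^p}{\delta}$$
and the derivatives of $w_\delta$ are evaluated at $T_\delta x$. By Lemma
\ref{lw}, and because $|\cdot|^p$ is of class $C^1$,
\begin{equation}\label{E}
|E_\delta|\le Cd^{-\beta-2},\qquad
E_\delta\text{ converges locally uniformly in }\Om\text{ as }\delta\to0.
\end{equation}

Let $0<\delta<\delta'$ be small, and put
$$Z=\Big(1-\frac\delta{\delta'}\Big)w_0+\frac\delta{\delta'}W_{\delta'},\qquad
\psi=\frac{Z-W_\delta}\delta.$$
By the convexity of $|\cdot|^p$ we have
$HZ\ge\sigma_0+\delta(E_{\delta'}-\kappa_{\delta'})$. Therefore
\begin{equation}\label{Lpsi}
L\psi:=-\Delta\psi-b\cdot\nabla\psi\ge
\kappa_\delta-\kappa_{\delta'}+E_{\delta'}-E_\delta,
\end{equation}
where $b=\int_0^1p|\xi_s|^{p-2}\xi_s\,ds$ and
$\xi_s=s\nabla Z+(1-s)\nabla W_\delta$. The field $b$ is locally bounded,
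uniformly in $\delta$ and $\delta'$. By Lemma \ref{lw}(c),
$d\,b\cdot\nabla d\to\beta+2$ as $(d,\delta')\to(0,0)$.

Put $k=\beta+\frac12$ and fix $V\in C^2(\Om)$ with $V=d^{-k}$ near $\partial\Om$.
Near $\partial\Om$,
$$LV=kd^{-k-2}\big(d\,b\cdot\nabla d-k-1+d\Delta d\big),$$
and the bracket tends to $\frac12$ as $(d,\delta')\to(0,0)$. Hence there are
$c_1,C_1>0$, independent of the small numbers $\delta,\delta'$, such that
$$LV\ge c_1d^{-k-2}-C_1\quad\text{in }\Om.$$

Let $\eta>0$. For fixed $\delta,\delta'$ we have $\psi=O(d^{-\beta})$, so
$\psi+\eta V$ attains its minimum in $\Om$. At that point $L(\psi+\eta V)\le0$,
and \eqref{Lpsi} yields
$$\kappa_\delta-\kappa_{\delta'}\le C_1\eta+
\sup_\Om\big(|E_\delta-E_{\delta'}|-c_1\eta\,d^{-k-2}\big).$$
Since $k>\beta$, \eqref{E} shows that the supremum is nonpositive whenever
$0<\delta<\delta'<\delta(\eta)$. Thus
$\limsup_{\delta\to0}\kappa_\delta\le\kappa_{\delta'}+C_1\eta<\infty$. Taking the
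lower limit as $\delta'\to0$ and then letting $\eta\to0$, we see that
$\kappa_\delta$ has a finite limit $\kappa$.

If $R>\max_{\ov\Om}|x|$, then $(1+\delta/R)\ov\Om\subset\Om^\delta$. By Lemma
\ref{lerg} and scaling, $\sigma_\delta\le(1+\delta/R)^{-p/(p-1)}\sigma_0$. Hence
$\kappa\ge p\sigma_0/((p-1)R)>0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2} completed.} We take
$\la^*/2\le\la<\la^*$ and write $U=\nu u_\la$. All limits refer to
$\la\nearrow\la^*$.

\medskip
\noindent{\sc Step 1.} {\bf The lower bound for $p<2$.}\\
The function $\delta\mapsto\nu(g(\omega(\delta)/\nu)+\mu)+\kappa\delta$ is
continuous and increases strictly from $\nu(a+\mu)<\sigma_0$ to $+\infty$. So
\eqref{law} has a unique solution $(M,\delta)=(M_\la,\delta_\la)$. Since
$\kappa\delta\le\sigma_0-\nu(a+\mu)$, we have $\delta\to0$ and $M\to\infty$.

Fix $\eta\in(0,\frac12)$ and let $\delta_\pm=(1\pm\eta)\delta$. Lemmas \ref{lder}
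and \ref{lw}(b) give
\begin{align}
\sigma_{\delta_\pm}&=\nu(g(M)+\mu)\mp\eta\kappa\delta+o(\delta),\label{spm}\\
w_{\delta_\pm}&=-\omega(d+\delta_\pm)+o(\omega(\delta))
\quad\text{uniformly on }\ov\Om.\label{wpm}
\end{align}
Put $\un U=(1-\eta)\omega(\delta_+)+w_{\delta_+}$. For $\la$ close to $\la^*$,
\eqref{wpm} shows that $\un U<0$ on $\partial\Om$ and that
$\un U\le\omega(\delta)=\nu M$ in $\Om$. Wherever $\un U>U$ we thus have
$u_\la<M$, and so, by \eqref{spm},
$$HU\ge\nu(g(M)+\mu)\ge\sigma_{\delta_+}=H\un U.$$
Lemma \ref{comp} gives $U\ge\un U$.

\medskip
\noindent{\sc Step 2.} {\bf The upper bound for $p<2$.}\\
Put $\ov U=(1+\eta)\omega(\delta_-)+(1-\delta^2)w_{\delta_-}$. For $\la$ close to
$\la^*$, \eqref{wpm} gives $\ov U\ge\nu$ on $\ov\Om$, and \eqref{spm} gives
\begin{align*}
H\ov U&=(1-\delta^2)\sigma_{\delta_-}
+\big[(1-\delta^2)-(1-\delta^2)^p\big]|\nabla w_{\delta_-}|^p\\
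&\ge\nu(g(M)+\mu)+\frac{p-1}2\,\delta^2|\nabla w_{\delta_-}|^p.
\end{align*}
We claim that $H\ov U\ge\nu(g(\ov U/\nu)+\mu)$ in $\Om$. This is clear where
$\ov U\ge\nu M$. Where $\ov U<\nu M=\omega(\delta)$, \eqref{wpm} gives
$\omega(d+\delta_-)\ge\eta\,\omega(\delta)/2$, that is,
$d+\delta_-\le C_\eta\delta$. At such points Lemma \ref{lw}(c) yields
$$\frac{p-1}2\,\delta^2|\nabla w_{\delta_-}|^p\ge c_\eta\delta^{-\beta}
\ge\nu g(1)\ge\nu g(\ov U/\nu).$$
This proves the claim, and Lemma \ref{comp} gives $U\le\ov U$.

Dividing $\un U\le U\le\ov U$ by $\nu M=\omega(\delta)$, we obtain
$$\frac{1-\eta}{(1+\eta)^\beta}-\Big(1+\eta+\frac d\delta\Big)^{-\beta}+o(1)
\le\frac{u_\la}M\le
\frac{1+\eta}{(1-\eta)^\beta}-\Big(1-\eta+\frac d\delta\Big)^{-\beta}+o(1)$$
uniformly in $\Om$. Since $\eta$ is arbitrary, \eqref{prof} follows.

\medskip
\noindent{\sc Step 3.} {\bf The case $p=2$.}\\
Let $\Phi(M)=\la(\widehat g(M)+\mu)+e^{-\la M}$. This function is continuous on
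$\RR$ and decreases strictly from $+\infty$ to $\la(a+\mu)<\la_1$. So $M_\la$ is
well defined. It tends to infinity, because $e^{-\la M_\la}\le\la_1-\la(a+\mu)$.
In this step all constants are independent of $\la$.

Let $g_1(s)=g(\max\{s,1\})$. By Lemma \ref{super}(i), problem \eqref{P} with $g_1$
in place of $g$ has a solution $\tilde u\le u_\la$. By Lemma \ref{comp},
$u_\la\le\tilde u+1$. So it suffices to prove (ii) for $\tilde u$. Put
$S=\max\tilde u$ and $v=e^{\la\tilde u}-1$. Then
\begin{equation}\label{v}
-\Delta v=\la\,(g_1(\tilde u)+\mu)(v+1)\ \text{ in }\Om,\qquad
v=0\ \text{ on }\partial\Om,
\end{equation}
and $c\le\la(g_1(\tilde u)+\mu)\le C$. Global $W^{2,q}$ estimates give
$|\nabla v|\le Ce^{\la S}$. Consequently $-\Delta v\ge ce^{\la S}$ on the
intersection of $\Om$ with a ball of fixed radius centred at a maximum point of
$v$. The Green function of $\Om$ satisfies $G(x,y)\ge c\,\varphi_1(x)\varphi_1(y)$
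(see \cite[Lemma 3.2]{bc}). These facts imply
\begin{equation}\label{vphi}
c\,e^{\la S}\varphi_1\le v\le Ce^{\la S}\varphi_1\quad\text{in }\Om.
\end{equation}

Let $I=\int_\Om(v+1)\varphi_1$, so that $ce^{\la S}\le I\le Ce^{\la S}$. Let $P$
be the probability measure $I^{-1}(v+1)\varphi_1\,dx$. Testing \eqref{v} with
$\varphi_1$ gives
\begin{equation}\label{id}
\la_1=\la\Big(\int_\Om g_1(\tilde u)\,dP+\mu\Big)+\frac{\la_1}I\int_\Om\varphi_1.
\end{equation}
Let $1\le s\le S$ and $\ep=e^{\la(s-S)}$. By \eqref{vphi},
$$\{\varphi_1<c\ep\}\subset\{\tilde u<s\}\subset\{\varphi_1<C\ep\},$$
and on $\{\tilde u<s\}$ the density of $P$ lies between $c\varphi_1^2$ and
$C\ep\varphi_1$. Since $\varphi_1$ is comparable to $d$, we get
$c\ep^3\le P(\tilde u<s)\le C\ep^3$. For $s>S$ we have $P(\tilde u<s)=1$. Hence
there is $C_2>0$ such that
$$\min\{1,e^{3\la(s-S-C_2)}\}\le P(\tilde u<s)\le\min\{1,e^{3\la(s-S+C_2)}\}
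\quad\text{for all }s\ge1.$$
By Fubini's theorem, applied with the Stieltjes measure $d(-g)\ge0$,
\begin{gather*}
\int_\Om g_1(\tilde u)\,dP=a+\int_1^\infty P(\tilde u<s)\,d(-g)(s),\\
\widehat g(M)=a+\int_1^\infty\min\{1,e^{3\la(s-M)}\}\,d(-g)(s).
\end{gather*}
Therefore $\widehat g(S+C_2)\le\int g_1(\tilde u)\,dP\le\widehat g(S-C_2)$. After
enlarging $C_2$, the last term of \eqref{id} lies between $e^{-\la(S+C_2)}$ and
$e^{-\la(S-C_2)}$. Thus $\Phi(S+C_2)\le\la_1\le\Phi(S-C_2)$, that is,
$|S-M_\la|\le C_2$. Together with \eqref{vphi}, this proves (ii).

\medskip
\noindent{\sc Step 4.} {\bf The interior profile.}\\
By (i) and (ii), $u_\la\to\infty$ locally uniformly, so $HU\to\sigma_0$ locally
uniformly. By Lemma \ref{grad} and compactness, every sequence $\la\nearrow\la^*$
has a subsequence along which $U-U(x_0)$ converges in $C^1_{\rm loc}(\Om)$ to a
solution $w$ of $Hw=\sigma_0$.

To identify $w$ we adapt the uniqueness argument of \cite{ll}. Let
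$\ep=\sigma_0-\nu(a+\mu)>0$. The function $U-(1+\ep)w_0$ attains its minimum in
$\Om$, and at that point
$$\sigma_0-\ep\le HU\le H((1+\ep)w_0)\le
\sigma_0+\ep\big(\sigma_0-(p-1)|\nabla w_0|^p\big).$$
So the minimum point belongs to $\{(p-1)|\nabla w_0|^p\le\sigma_0+1\}$. This is a
fixed compact subset of $\Om$, by Lemma \ref{lw}(c) if $p<2$ and by Hopf's lemma
if $p=2$. Passing to the limit, we find that $w-w_0$ attains its minimum in
$\Om$. By Lemma \ref{comp} it is constant. Both functions vanish at $x_0$, so
$w=w_0$. As $\nu\to\sigma_0/(a+\mu)$, assertion (iii) follows.\qed

\section{Proof of Theorem \ref{th3}}

We use throughout the identities $2-\gamma=m\gamma=p(1-\gamma)$.

\medskip
\noindent{\bf Proof of (i) and (ii).} Let $u$ solve \eqref{P} with $\la>0$. By
\eqref{U} and Lemma \ref{hold}, the $C^{0,\gamma}$ seminorm of $u$ is at most
$K=C(p,\Om)/\nu$. In particular, $u\le K(2d(x))^\gamma$ on $B_{d(x)}(x)$. By
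\eqref{par},
\begin{equation}\label{two}
K\ge\frac{u(x)}{d(x)^\gamma}\ge\frac{d(x)^{2-\gamma}g(s)}{2N}
=\frac{s^mg(s)}{2N(2^\gamma K)^m},\qquad\text{where }s=K(2d(x))^\gamma.
\end{equation}
Since $s$ takes all small positive values, \eqref{G} is necessary. If $x$ is
fixed and $\la\to\infty$, then $K\to0$ and $g(s)\to\infty$. So \eqref{two} also
shows that the admissible $\la$ are bounded.

Conversely, assume \eqref{G}, so that $g(s)\le C_0s^{-m}$ on $(0,1]$. Let
$\ov u=A\varphi_1^\gamma$ with $A\ge1$. By Hopf's lemma there is $c_0>0$ such that
$$-\Delta\ov u=A\gamma\big((1-\gamma)|\nabla\varphi_1|^2+\la_1\varphi_1^2\big)
\varphi_1^{\gamma-2}\ge c_0A\varphi_1^{\gamma-2}.$$
On the other hand,
$$g(\ov u)+\la|\nabla\ov u|^p+\mu f(x,\ov u)\le
\big(C_0+C\la A^p+\mu\max_{\ov\Om}f(\cdot,A)\big)\varphi_1^{\gamma-2}.$$
Set
$$\bar\mu=\sup_{A\ge1}\frac{c_0A-C_0}{\max_{\ov\Om}f(\cdot,A)}>0,$$
which is infinite under $(f4)$. If $0\le\mu<\bar\mu$, then $\ov u$ is a
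super-solution for a suitable $A$ and all small $\la>0$. By Lemma \ref{super}(i),
the supremum $\la^*$ of the admissible $\la$ is positive.

Finally, let $u_n$ be solutions corresponding to parameters $\la_n\nearrow\la^*$.
They are bounded in $C^{0,\gamma}(\ov\Om)$, and $u_n\ge cd^2$ by \eqref{par}. By
compactness, a subsequence converges uniformly to a solution of \eqref{P} with
$\la=\la^*$. This proves (i) and (ii).

\medskip
Part (iii) and Theorem \ref{th4} rest on the following lemma.

\begin{lem}\label{lbd}
Assume $p>2$ and \eqref{ell}. Let $u$ solve \eqref{P} with $\la>0$, and put
$$\un A=\liminf_{d\to0}\frac u{d^\gamma},\qquad
\ov A=\limsup_{d\to0}\frac u{d^\gamma}.$$
Then $\la\ell^{(p-2)/2}\le\Lambda_p$, $\un A\ge A_-(\la)$ and
$\ov A\in\{A_-(\la),A_+(\la)\}$.
\end{lem}

\begin{proof}
By \eqref{two}, $\ov A<\infty$, and $\un A>0$ if $\ell>0$. If $\ov A=0$, then
$\ell=0$ and there is nothing to prove. So we assume $\ov A>0$.

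\smallskip
{\sc Step 1.} {\bf Rescaling.} Let $r_n=d(x_n)\to0$ and
$u(x_n)/r_n^\gamma\to A>0$. Write $x_n=\bar x_n+r_nR_ne_N$, where $\bar x_n$ is
the nearest boundary point and $R_n$ is a rotation. Put
$v_n(y)=r_n^{-\gamma}u(\bar x_n+r_nR_ny)$. Then
$$H_\la v_n=r_n^{m\gamma}g(r_n^\gamma v_n)+O(r_n^{2-\gamma}).$$
By the H\"older bound, a subsequence converges locally uniformly in
$\RR^N_+=\{y_N>0\}$ to a superharmonic function $v\ge0$ with $v(e_N)=A$. Hence
$v>0$, and by compactness $v$ is a classical solution of
\begin{equation}\label{half}
H_\la v=\ell v^{-m},\qquad
\un A\,y_N^\gamma\le v\le\ov A\,y_N^\gamma\qquad\text{in }\RR^N_+.
\end{equation}
For $\phi=Ay_N^\gamma$ we have
\begin{equation}\label{pow}
H_\la\phi-\ell\phi^{-m}=-A\,\Theta_\la(A)\,y_N^{\gamma-2}.
\end{equation}

If $\ell>0$, take $A=\un A$. Then $\phi$ touches $v$ from below at $e_N$, so
$\Theta_\la(\un A)\le0$. In view of \eqref{min}, this proves the first two
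assertions. They are trivial if $\ell=0$.

From now on take $A=\ov A$. Then $\phi$ touches $v$ from above at $e_N$, so
$\Theta_\la(\ov A)\ge0$. Since $\ov A\ge A_-$ and $\Theta_\la<0$ on $(A_-,A_+)$,
it only remains to show that $\ov A\le A_+$.

\smallskip
{\sc Step 2.} {\bf The limit is one-dimensional.} For $\ell=0$ this is a theorem
of Filippucci, Pucci and Souplet \cite{fps}, and their argument extends to our
case. By \eqref{half}, $\ell v^{-m}\le Cy_N^{\gamma-2}$. So Lemma \ref{grad} gives
$|\nabla v|\le Cy_N^{\gamma-1}$. For $\xi\perp e_N$, the function
$z=v(\cdot+\xi)-v$ therefore satisfies
\begin{equation}\label{z}
|z|\le C\min\{y_N^\gamma,\,|\xi|\,y_N^{\gamma-1}\}.
\end{equation}
Suppose that $\sup z>0$. By \eqref{z}, along a maximizing sequence $y_N$ stays in
a compact subset of $(0,\infty)$. Translating parallel to the boundary and
passing to a limit, we obtain a superharmonic function $\tilde v\ge0$ such that
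$\tilde z=\tilde v(\cdot+\xi)-\tilde v$ attains a positive maximum and satisfies
\eqref{z}. As $\tilde v\not\equiv0$, it is positive, and by compactness it solves
\eqref{half}. By Lemma \ref{comp}, $\tilde z$ is a positive constant, which
contradicts \eqref{z}. Thus $z\le0$ for every $\xi\perp e_N$, and $v=h(y_N)$.

\smallskip
{\sc Step 3.} {\bf The ordinary differential equation.} We have
$-h''=\ell h^{-m}+\la|h'|^p$, $h(0+)=0$, $h(1)=\ov A$ and $h'(1)=\gamma\ov A$. By
concavity, $h'>0$ on $(0,1]$. Define $B>0$ on $(0,1]$ by
$$B^{p-1}=h\,(h'/\gamma)^{p-2}.$$
Then $B(1)=\ov A$. The function $B$ is bounded, because $h\le Ct^\gamma$ and
$h'\le Ct^{\gamma-1}$. From the equation,
$$-\frac{hh''}{(h')^2}=\gamma^{-2}\big(\ell B^{-m-1}+\la\gamma^pB^{p-1}\big)
=\gamma^{-2}\Theta_\la(B)+\frac1{p-2}.$$
Since $(p-1)(\ln B)'=(\ln h)'\big(1+(p-2)hh''/(h')^2\big)$, we get
$$\gamma\,(\ln B)'=-\Theta_\la(B)\,(\ln h)'.$$
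Suppose that $\ov A>A_+$. Then $B$ is decreasing on $(0,1]$, and
$\Theta_\la(B)\ge\Theta_\la(\ov A)>0$ there. As $\ln h\to-\infty$ at the origin,
it follows that $B(0+)=\infty$. This contradiction proves that $\ov A\le A_+$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th3} completed.} The inequality in (iii) is
contained in Lemma \ref{lbd}. Now let $g(s)=s^{-m}$ and $\la=\Lambda_p$, and let
$A$ be the double zero of $\Theta_\la$. The equations
$\Theta_\la(A)=\Theta_\la'(A)=0$ give $mA^{-m-1}=\gamma(1-\gamma)\le\frac14$.

Put $h(t)=At^\gamma-\tau t^2$ and $R={\rm diam}\,\Om$. If $\tau>0$ is small, then
on $(0,R]$ we have $h>0$ and
$$0<h'\le\gamma At^{\gamma-1},\qquad
h^{-m}\le A^{-m}t^{\gamma-2}+2mA^{-m-1}\tau.$$
Consequently
\begin{equation}\label{h}
-h''-\la(h')^p-h^{-m}\ge-A\Theta_\la(A)t^{\gamma-2}+2\tau-\frac\tau2\ge\tau.
\end{equation}

If $\partial\Om$ has nonnegative mean curvature, then $d$ is superharmonic in
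$\Om$; see \cite{lll}. Let $\phi\in C^2$ touch $h(d)$ from below at $x\in\Om$.
Then $\chi=h^{-1}(\phi)$ touches $d$ from below at $x$, so $\Delta\chi(x)\le0$.
It also touches $|\cdot-\bar x|$ from below, where $\bar x$ is a nearest boundary
point, so $|\nabla\chi(x)|=1$. By \eqref{h},
$H_\la\phi(x)\ge g(h(d(x)))+\tau$.

Hence $h(d)$ is a super-solution whenever
$\mu\max_{\ov\Om}f(\cdot,h(R))\le\tau$. By Lemma \ref{super}(i),
$\la^*=\Lambda_p$ for all small $\mu$.\qed

\section{Proof of Theorem \ref{th4}}

Uniqueness and monotonicity follow from Lemma \ref{comp}. The proof of Theorem
\ref{th3}(ii) then gives the uniform convergence to
$u^*:=u_{\la^*}\in C^{0,\gamma}(\ov\Om)$. In Steps 1 and 2 we assume \eqref{ell}.

\medskip
\noindent{\sc Step 1.} {\bf Below the threshold.}\\
Let $0<\la<\la^*$. Since $\Theta_\la<\Theta_{\la^*}$, we have
$A_-(\la)<A_+(\la^*)<A_+(\la)$. From $u_\la\le u^*$ and Lemma \ref{lbd} we get
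$$\limsup_{d\to0}\frac{u_\la}{d^\gamma}\le A_+(\la^*)<A_+(\la).$$
Lemma \ref{lbd}, applied to $u_\la$, now forces $u_\la/d^\gamma\to A_-(\la)$.

\medskip
\noindent{\sc Step 2.} {\bf At the threshold.}\\
Suppose that $\limsup_{d\to0}u^*/d^\gamma\ne A_+(\la^*)$. By Lemma \ref{lbd}, this
upper limit equals $A_-(\la^*)$, and $A_-(\la^*)<A_+(\la^*)$. We construct a
super-solution for some $\la>\la^*$.

Fix $A\in(A_-(\la^*),A_+(\la^*))$ and $\la'>\la^*$ with $\Theta_{\la'}(A)<0$. As
in \eqref{pow}, the function $\psi=Ad^\gamma$ satisfies
$$H_{\la'}\psi-g(\psi)-\mu=\big(-A\Theta_{\la'}(A)+o(1)\big)d^{\gamma-2}
\quad\text{as }d\to0.$$
Choose $\rho>0$ so small that this quantity is positive in $\{0<d\le\rho\}$ and
that $u^*<\psi$ on $\{d=\rho\}$. Next choose $\eta>0$ with $u^*+2\eta<\psi$ on
$\{d=\rho\}$, and then $r\in(0,\rho)$ with $Ar^\gamma<\eta$.

Let $D=\{d\ge r\}$ and $k=1+\la^*p(1+\max_D|\nabla u^*|)^{p-1}$. Put
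$$z=u^*+2\eta-\ep e^{kx_1},$$
where $\ep>0$ is so small that $\ep ke^{kx_1}\le\min\{1,\eta\}$ in $\Om$. Then
$u^*+\eta\le z\le u^*+2\eta$, and on $D$
$$H_{\la^*}z\ge H_{\la^*}u^*+\ep ke^{kx_1}\big(k-\la^*p(1+|\nabla u^*|)^{p-1}\big)
\ge g(z)+\mu+\ep ke^{kx_1}.$$
Since $D$ is compact, there is $\la\in(\la^*,\la')$ such that
$H_\la z\ge g(z)+\mu$ on $D$.

Let $\ov u=\min\{\psi,z\}$ in $\{0<d<\rho\}$ and $\ov u=z$ elsewhere in $\Om$.
Then $\ov u=\psi$ in $\{0<d\le r\}$ and $\ov u=z$ near $\{d=\rho\}$. So $\ov u$ is
a super-solution for the parameter $\la$, and it vanishes on $\partial\Om$. By
Lemma \ref{super}(i), this contradicts the definition of $\la^*$. Part (ii) is
proved.

\medskip
\noindent{\sc Step 3.} {\bf Optimality of the H\"older exponent.}\\
It suffices to show that $\limsup_{d\to0}u^*/d^\gamma>0$. If
$\limsup_{s\searrow0}s^mg(s)>0$, this follows from \eqref{two}. Otherwise
\eqref{ell} holds with $\ell=0$, and it follows from Step 2.\qed

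\section{Proof of Theorem \ref{th5}}

Assume $(f4)$. Let $k=\la+1$ and $\zeta=C-e^{kx_1}$, with $C$ so large that
$\zeta\ge1$ on $\ov\Om$. Since $|\xi|^p\le1+|\xi|$, for $M\ge1$ we have
$$H_\la(M\zeta)\ge Mke^{kx_1}-\la,$$
while $g(M\zeta)+\mu f(x,M\zeta)=o(M)$ uniformly in $\Om$ as $M\to\infty$. So
$M\zeta$ is a super-solution for large $M$, and Lemma \ref{super}(ii) gives a
solution.

Now assume $(f3)$, and let $u_1,u_2$ be solutions with $u_1>u_2$ somewhere. There
is $t_0>1$ such that $t:=\max_{\ov\Om}u_1/(u_2+\ep)\ge t_0$ for all small
$\ep>0$. The maximum is attained at some $x\in\Om$, and at that point
$$u_1=t(u_2+\ep),\qquad\nabla u_1=t\nabla u_2,\qquad-\Delta u_1\ge-t\Delta u_2.$$
There we also have $g(u_1)\le g(u_2)$ and $f(x,u_1)\le tf(x,u_2+\ep)$. Since
$t^p\le t$, the two equations give
$$\Big(1-\frac1{t_0}\Big)g(\|u_2\|_\infty)\le\Big(1-\frac1t\Big)g(u_2(x))
\le\mu\big[f(x,u_2(x)+\ep)-f(x,u_2(x))\big].$$
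The right-hand side tends to zero with $\ep$, because $f$ is uniformly continuous
on compact sets. This is a contradiction. Hence $u_1\le u_2$, and by symmetry
$u_1=u_2$.\qed

\end{document}
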